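# Linearization of analytic torus flows by summing the Lindstedt series in dyadic blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes Dias proved that an analytic flow on the $d$-torus which is close to linear, and whose rotation vector lies in an arithmetic class $\mathcal Y$, is analytically conjugate to a linear flow. We give a short proof for all Brjuno vectors, and we check that these include $\mathcal Y$. The conjugacy is the sum of one formal power series. An exact linear identity bounds its terms of orders $N,\dots,2N-1$ at the cost of a single small divisor, and convergence follows at once.

## 1. Introduction

### Statements

Let $d\ge2$ and $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. We write $|\cdot|$ for the $\ell^1$ norm of a vector and for the associated operator norm of a matrix. Sums over $N$ always run over $N=1,2,4,8,\dots$.

A vector $\omega\in\mathbb R^d$ is a *Brjuno vector* if $k\cdot\omega\ne0$ for all $k\in\mathbb Z^d\setminus\{0\}$ and

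$$
\sum_N\frac{\log^+\Psi(N)}{N}<\infty,\qquad\text{where}\quad \Psi(N)=\max_{0<|k|\le N}\frac1{|k\cdot\omega|}.
$$

An orbit of a flow on $\mathbb T^d$ has *rotation vector* $\omega$ if its lift to $\mathbb R^d$ satisfies $x(t)/t\to\omega$ as $t\to+\infty$.

**Theorem 1.** *Let $\omega$ be a Brjuno vector, $r>0$ and $0<\delta\le 1/3$. Let $X=\sum_kX_ke^{ik\cdot x}$ be a real vector field on $\mathbb T^d$, with flow $\phi^t$, such that $\sum_{k\ne0}|X_k|e^{r|k|}\le\varepsilon$. Assume that*

$$
\rho:=r-\delta-\sum_N\frac1N\log\Big(1+\frac{12N^2\Psi(2N)\,\varepsilon}{\delta}\Big)>0. \tag{1}
$$

*If some orbit of $X$ has rotation vector $\omega$, then there is a real-analytic diffeomorphism $h$ of $\mathbb T^d$, isotopic to the identity, such that*

$$
\phi^t(h(x))=h(x+t\omega)\qquad\text{for all }x,t.
$$

*Moreover, $h$ extends holomorphically to the strip $\max_j|\operatorname{Im}x_j|<\rho$, where $|h-\mathrm{id}|\le\delta$ and $|Dh-I|\le\delta$.*

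By the Brjuno condition and dominated convergence, the sum in (1) tends to $0$ as $\varepsilon\to0$. So for every $r>0$, condition (1) holds with $\delta=\min(1/3,r/2)$ as soon as $\varepsilon\le\varepsilon_0(\omega,r)$.

The class $\mathcal Y$ of [LD] is defined by the absolute convergence of a series built from multidimensional continued fractions. Section 3 recalls the definition, discusses the signs of the terms, and proves the following.

**Proposition 2.** *Every $\omega\in\mathcal Y$ is a Brjuno vector.*

Together these give the main theorem of [LD].

**Corollary 3** ([LD, Theorems 1.1 and 8.2]). *Let $\omega\in\mathcal Y$. If a real-analytic flow on $\mathbb T^d$ has the unique rotation vector $\omega$ and is close enough to linear, then it is real-analytically conjugate to $x\mapsto x+t\omega$.*

As in [LD, §8], "close enough" means that the vector field is close to a constant in the norm $\sum_k|X_k|e^{r|k|}$, for an arbitrary given $r>0$. The torus in [LD] is $\mathbb R^d/\mathbb Z^d$, but rescaling space and time by $2\pi$ changes neither the Fourier coefficients nor the rotation vector.

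### Previous proofs

Arnold [A] and Moser [M] proved that a small analytic perturbation of a Diophantine constant field $\omega$ becomes conjugate to $\omega$ after a suitable constant is added. Rüssmann extended this to Brjuno vectors (see [R]). Bounemoura and Fischler [BF] gave another proof using periodic approximations.

The simplest proof I know of is Pöschel's version [P] of Rüssmann's scheme, which he presents as possibly the shortest complete KAM proof for such vector fields. It consists of:

- two lemmas on Lie brackets and Lie series;
- an inverse function lemma for the frequency parameters;
- a step lemma and an iterative lemma;
- a compactness argument for the composed transformations.

There are also direct proofs of the convergence of Lindstedt series, beginning with Eliasson [E] and Gallavotti [G]. They use tree expansions and an analysis of cancellations.

With a hypothesis on the rotation vector in place of the added constant, the volume-preserving Diophantine case is in Herman [H]. Lopes Dias [LD] proved Corollary 3 by the renormalization method of [KLM]. Karaliolios [K] treated smooth diffeomorphisms with Diophantine rotation vector. Recently Chevallier, Lopes Dias, Gaivão, Marnat and Moshchevitin [CLGMM] proved a quantitative theorem, on a sufficiently wide strip, for a Brjuno vector belonging to the rotation set. Their proof eliminates Fourier modes by an infinite sequence of coordinate changes.

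### What is new

The contribution is the proof. Linearization under the Brjuno condition is itself known, as described above.

The whole small divisor problem is handled by Lemma 4 and the short induction after it. There are no successive changes of coordinates, frequency parameters, Lie series or trees. There is also no quadratic remainder to estimate and no error term that has to be shown to decrease. The nonlinearity enters the estimates only through the crude bound (2).

The ingredients have antecedents.

- Giving the $k$-th harmonic an order proportional to $|k|$ is an idea of Poincaré, used in KAM theory by Giorgilli and Locatelli [GL].
- Doubling the order at each step is Brjuno's method near a fixed point [Br]; see also [Be].
- The substitution $p=Mw$ in Lemma 4 is the classical device known as automatic reducibility. It is applied to Lindstedt series in [CCL] and [BL]. The closest precedent is [BL], which runs a Newton method on power series, with the usual error estimates, to obtain Gevrey bounds for Diophantine frequencies and trigonometric polynomial nonlinearities.
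- Using the rotation vector to control the constant term follows [H] and [LD].

The observation made here is that, taken together, the first three devices make the KAM error estimates unnecessary.

## 2. Proof of Theorem 1

### 2.1. The formal series

We work with formal series

$$
a=\sum_{n\ge0}\ \sum_{|k|\le n}a_{n,k}\,z^ne^{ik\cdot x}
$$

with scalar, vector or matrix coefficients. We call $n$ the *order* of a term. The restriction $|k|\le n$ is preserved by products and by differentiation in $x$.

Let $a_{<N}$ be the sum of the terms of order less than $N$, and $\langle a\rangle$ the sum of the terms with $k=0$. Let $D$ be the Jacobian in $x$, and let $\partial=\omega\cdot\nabla_x$, which multiplies $a_{n,k}$ by $ik\cdot\omega$. Put

$$
\|a\|_s=\sum_{n,k}|a_{n,k}|\,e^{sn}\in[0,\infty].
$$

This norm is submultiplicative, and it does not increase when terms are deleted. On a vector series, $D$ multiplies the norm of each term by $\max_j|k_j|$. This factor lies between $1$ and $n$ when $k\ne0$. In particular, $\|v\|_s\le\|Dv\|_s$ if $\langle v\rangle=0$.

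For a vector series $v=O(z)$, define

$$
F(v)=\sum_{k\ne0}X_k\,z^{|k|}e^{ik\cdot x}\exp(ik\cdot v).
$$

At $z=1$ this is formally $X(x+v)-X_0$. By submultiplicativity,

$$
\|F(v)\|_s\le\sum_{k\ne0}|X_k|\,e^{(s+\|v\|_s)|k|}\le\varepsilon\qquad\text{if }\ s+\|v\|_s\le r. \tag{2}
$$

The *Lindstedt series* is the solution $u=O(z)$ of

$$
\partial u+c=F(u),\qquad\langle u\rangle=0, \tag{3}
$$

where $c=c(z)$ is an unknown series independent of $x$. The part of order $n$ of $F(u)$ depends only on $u_{<n}$. So (3) determines $c$ and $u$ order by order: the term with $k=0$ gives $c$, and the other terms, divided by $ik\cdot\omega$, give $u$. Since $X$ is real, induction shows that the coefficient of each $z^n$ in $u$ and $c$ is real for real $x$.

### 2.2. One small divisor per dyadic block

**Lemma 4.** *Let $N\ge1$, $v=u_{<N}$ and $p=u_{<2N}-u_{<N}$. If $s\le r-\delta$ and $\|Dv\|_s\le\delta$, then*

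$$
\|p\|_s\le3\,\Psi(2N)\,\varepsilon .
$$

*Proof.* Write $\equiv$ for equality up to terms of order at least $2N$. Put

$$
M=I+Du,\qquad J=\sum_{k\ne0}iX_kk^{\top}z^{|k|}e^{ik\cdot x}\exp(ik\cdot u).
$$

Applying $D$ to (3) gives $\partial M=JM$. Since $M=I+O(z)$ is formally invertible, there is a finite sum $w$ of terms of orders $N\le n<2N$ such that $p\equiv Mw$.

Terms quadratic in $u-v$ have order at least $2N$, so $F(v)\equiv F(u)-Jp$. Hence

$$
F(v)\equiv c+\partial v+\partial(Mw)-JMw=c+\partial v+M\,\partial w .
$$

In the products $Mw$ and $M\partial w$ we may replace $M$ by $I+Dv$, because this changes only terms of order at least $2N$. We obtain

$$
\partial w\equiv F(v)-(Dv)\,\partial w-c-\partial v, \tag{4}
$$

$$
p\equiv w+(Dv)\,w. \tag{5}
$$

Every term of $\partial w$ has $N\le n<2N$ and $k\ne0$, while $c$ and $\partial v$ have no such terms. Also $\|v\|_s\le\|Dv\|_s\le\delta$, so (2) applies. Thus (4) gives

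$$
\|\partial w\|_s\le\varepsilon+\delta\|\partial w\|_s .
$$

The terms of $w$ have $|k|<2N$, so $\|w-\langle w\rangle\|_s\le\Psi(2N)\|\partial w\|_s$. Since $\langle p\rangle=0$, (5) gives $\|\langle w\rangle\|_s\le\delta\|w\|_s$. Therefore

$$
\|w\|_s\le\Psi(2N)\|\partial w\|_s+\delta\|w\|_s .
$$

These norms are finite because $w$ is a finite sum. Using (5) once more, and $\delta\le1/3$,

$$
\|p\|_s\le(1+\delta)\|w\|_s\le\frac{1+\delta}{(1-\delta)^2}\,\Psi(2N)\,\varepsilon\le3\,\Psi(2N)\,\varepsilon.\qquad\blacksquare
$$

### 2.3. Convergence

For $N=1,2,4,\dots$ define

$$
s_1=r-\delta,\qquad s_{2N}=s_N-\frac1N\log\Big(1+\frac{12N^2\Psi(2N)\,\varepsilon}{\delta}\Big).
$$

By (1), $s_N$ decreases to $\rho>0$. We claim that

$$
\|Du_{<N}\|_{s_N}\le\delta\Big(1-\frac1N\Big). \tag{6}
$$

For $N=1$ both sides vanish. Suppose (6) holds for $N$. The block $p=u_{<2N}-u_{<N}$ has only orders $N\le n<2N$, so Lemma 4 gives

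$$
\|Dp\|_{s_{2N}}\le2N\,e^{-N(s_N-s_{2N})}\,\|p\|_{s_N}\le\frac{6N\Psi(2N)\varepsilon}{1+12N^2\Psi(2N)\varepsilon/\delta}\le\frac{\delta}{2N}.
$$

Adding this to (6) proves (6) for $2N$.

Letting $N\to\infty$, we get $\|u\|_\rho\le\|Du\|_\rho\le\delta$. By (2), the expansion defining $F(u)$ converges absolutely in $\|\cdot\|_\rho$, and so does $c=\langle F(u)\rangle$. We may therefore set $z=1$ in (3). Define

$$
h=\mathrm{id}+u|_{z=1}.
$$

On the strip $\max_j|\operatorname{Im}x_j|<\rho$ we have $|e^{ik\cdot x}|\le e^{\rho n}$ whenever $|k|\le n$. So $h$ is holomorphic there, with $|h-\mathrm{id}|\le\delta$ and $|Dh-I|\le\delta$.

On $\mathbb R^d$, the map $h-\mathrm{id}$ is a real periodic contraction. Hence $h$ is a real-analytic diffeomorphism of $\mathbb R^d$, and it induces a diffeomorphism of $\mathbb T^d$ isotopic to the identity. Equation (3) becomes

$$
X\circ h=(Dh)\,\omega+b,\qquad b:=X_0+c(1)-\omega\in\mathbb R^d. \tag{7}
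$$

### 2.4. The constant vanishes

Let $x(t)$ be a lifted orbit with rotation vector $\omega$, and write $x(t)=h(t\omega+y(t))$. Since $h-\mathrm{id}$ is bounded, $y(t)/t\to0$. Differentiating and using (7), we find $Dh(t\omega+y)\,\dot y=b$. Consequently

$$
|\dot y-b|\le\delta|\dot y|\le\frac{\delta}{1-\delta}\,|b|\le\frac{|b|}2 .
$$

Averaging over $[0,t]$ and letting $t\to\infty$ gives $|b|\le|b|/2$, so $b=0$. Now (7) says that $t\mapsto h(x+t\omega)$ is an orbit of $X$ for every $x$. This proves Theorem 1. $\blacksquare$

**Remark.** Sections 2.1–2.3 do not use the rotation vector. They show that $X-b$ is conjugate to $\omega$, which is the Arnold–Moser–Rüssmann theorem with an added constant, as treated in [P].

## 3. Proof of Proposition 2

This section only translates the arithmetic hypothesis of [LD] into the usual one. It uses the definition of $\mathcal Y$ and none of the results of that paper.

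### The definition

We follow [LD, §2]. Let $\omega=(\alpha,1)$. A sequence of stopping times $0=t_0<t_1<\cdots$ determines matrices $P_n\in\mathrm{SL}(d,\mathbb Z)$ with $P_0=I$. How they are produced plays no role in the proof.

Put $T_n=P_nP_{n-1}^{-1}$ and $\omega_n=\lambda_nP_n\omega$, where the scalar $\lambda_n$ makes the last coordinate of $\omega_n$ equal to $1$. Thus $\lambda_0=1$ and $|\omega_n|\ge1$. Given a decreasing sequence $\sigma_n>0$, put

$$
I_n=\{k\in\mathbb Z^d:\ |k\cdot\omega_n|\le\sigma_n|k|\},\qquad A_n=\sup_{k\in I_n\setminus\{0\}}\frac{|(T_{n+1}^{\top})^{-1}k|}{|k|},
$$

and, for $n\ge1$,

$$
a_n=A_0\cdots A_{n-1},\qquad \ell_n=\log\Big(\frac{|\lambda_n|}{|\lambda_{n-1}|}\;|T_n|\;|\omega_n|\;\frac{\sigma_{n-1}}{\sigma_n}\Big).
$$

Then $\omega\in\mathcal Y$ if the sequences $t_n$ and $\sigma_n$ can be chosen so that

$$
\sum_{n\ge1}a_n\ell_n<\infty\qquad\text{and}\qquad4^n\sigma_n\,|P_n^{-1}|\,|T_1|^2\cdots|T_n|^2\to0. \tag{8}
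$$

Nonzero integer matrices have norm at least $1$, so the second condition implies $\sigma_n\to0$. This is all we use of it.

**On signs.** We read the first condition in (8) as absolute convergence. That is how it is used in [LD, proof of Theorem 6.1], where the series majorizes a series of positive terms.

The matrices $P_n$ come from a lattice reduction whose fundamental domain is not specified in [LD]. With the classical choice, in which the last basis vector is a shortest one, all $\ell_n$ are nonnegative anyway. Indeed, the last row $q^{(n)}$ of $P_n$ then minimizes

$$
q_1^2+\dots+q_{d-1}^2+e^{2dt_n}(q\cdot\omega)^2
$$

over $q\in\mathbb Z^d\setminus\{0\}$. Comparing $q^{(n-1)}$ with $q^{(n)}$ at both times $t_{n-1}<t_n$ gives $|q^{(n)}\cdot\omega|\le|q^{(n-1)}\cdot\omega|$. Since $\lambda_n=1/(q^{(n)}\cdot\omega)$, each of the four factors in $\ell_n$ is at least $1$.

### The proof

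Let

$$
S(N)=\sum_{n:\ a_n\ge1/N}|\ell_n|.
$$

Exchanging the order of summation and summing a geometric series, we get

$$
\sum_N\frac{S(N)}N=\sum_{n\ge1}|\ell_n|\sum_{N:\ 1/N\le a_n}\frac1N\le2\sum_{n\ge1}a_n|\ell_n|<\infty. \tag{9}
$$

In particular, each $S(N)$ is finite.

Fix $k\in\mathbb Z^d$ with $0<|k|\le N$, and let $k^{(n)}=(P_n^\top)^{-1}k$. These are nonzero integer vectors, and

$$
k^{(n+1)}=(T_{n+1}^\top)^{-1}k^{(n)},\qquad k^{(n)}\cdot\omega_n=\lambda_n\,k\cdot\omega .
$$

Let $n\ge0$ be such that $k^{(j)}\in I_j$ for all $j<n$. By the definition of the $A_j$, we have $1\le|k^{(j)}|\le a_jN$ for $1\le j\le n$. So each of the indices $1,\dots,n$ occurs in $S(N)$, and

$$
e^{S(N)}\ge e^{\ell_1+\dots+\ell_n}\ge|\lambda_n|\,|P_n|\,\frac{\sigma_0}{\sigma_n}. \tag{10}
$$

Now $|\lambda_n|\,|P_n|\,|\omega|\ge|\omega_n|\ge1$ and $\sigma_n\to0$, so (10) fails for large $n$. Hence there is a first $n\ge0$ with $k^{(n)}\notin I_n$. For this $n$, (10) holds, and therefore

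$$
|k\cdot\omega|=\frac{|k^{(n)}\cdot\omega_n|}{|\lambda_n|}>\frac{\sigma_n}{|\lambda_n|}\ge\sigma_0\,e^{-S(N)}.
$$

Thus $k\cdot\omega\ne0$, and $\log^+\Psi(N)\le S(N)+|\log\sigma_0|$. By (9), $\omega$ is a Brjuno vector. This proves Proposition 2, and with it Corollary 3. $\blacksquare$
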